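\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\title{The String Equations of Type $ADE$,\\ Their Threefolds and $p$--$q$ Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

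\begin{document}
\maketitle

\begin{abstract}
The string equation $[P,Q]=\hbar$ of type $A$ is symmetric in the orders $p$ and $q$ of the two operators. We extend this duality to the Kac--Wakimoto hierarchies of type $A$, $D$ and $E$ that belong to a regular primitive class of the Weyl group, in particular to all principal hierarchies. Every string equation of such a hierarchy determines a threefold singularity. We show that the singularity in turn determines the equation, up to a polynomial canonical transformation, and its tau functions, up to the exponential of a polynomial. We then list all dualities between different Lie algebras. For instance, the string equation of the three-state Potts model, of type $D_4$, is also one of type $E_8$, and the lowest string equations of the $(n,n)$-reduced DKP hierarchies form the first Painlev\'e hierarchy.
\end{abstract}

\section{Introduction}

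Kac and Schwarz~\cite{KS} expressed the string equation of type $A$ as the invariance of a point of the Sato Grassmannian under a first order differential operator. Van de Leur~\cite{vdL} found the corresponding operator for the principal hierarchy of type $D$, and derived from the string equation a large part of the $W$ constraints of Bakalov and Milanov~\cite{BM}. These papers concern the lowest string equation of a principal hierarchy, whose solution is the total descendant potential of a simple singularity.

If one shifts a higher time, or takes another Kac--Wakimoto hierarchy~\cite{KW}, the string equation becomes a nonlinear system of Painlev\'e type. For the principal hierarchies these systems describe the $ADE$ minimal models coupled to gravity~\cite{DK,D}. A basic fact in type $A$ is $p$--$q$ duality~\cite{FKN,LS}: the equation of order $q$ for $\mathfrak{sl}_p$ is the equation of order $p$ for $\mathfrak{sl}_q$. It comes from the Fourier transform of the Weyl algebra, for which no substitute is available in type $E$.

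In this paper we prove a duality theorem for all three types. A string equation is given by a Lie algebra $\g$ and a homogeneous element $\psi(z)$ of a Heisenberg subalgebra of its loop algebra. The invariants of $\psi(z)$ define a one-parameter deformation of the surface singularity of type $\g$, and the total space of this deformation is a threefold singularity. Our main result, Theorem~\ref{T1}, says that \emph{the string equation and its tau functions depend only on this threefold}. The Lie algebra is merely a choice of a fibration of the threefold by surfaces. Theorem~\ref{T2} gives the complete list of dualities between different Lie algebras. Among them are the following: (1)~the lowest string equation of the $(n,n)$-reduced DKP hierarchy is the $(2,2n-1)$ equation of KdV; (2)~the $(3,4)$ equation of the Ising model is of type $E_6$, and the $(3,5)$ equation is of type $E_8$; (3)~the principal equations of order $5$ for $D_4$, $E_6$ and $E_7$ are all of type~$E_8$.

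The proof has two steps. In Section~\ref{S3} we put $\hbar=0$, and recover the completed phase space of the resulting integrable system from the periods of the threefold. In Section~\ref{S4} we show that the string equation is determined by this classical limit. Its times are the deformation parameters of the phase space, and its flows are the only symplectic lifts of the vector fields $\hbar\,\partial/\partial t$.

The method proves that the polynomial transformations exist, but gives no closed formula for them. We treat only regular primitive classes, and only the times below the shifted one. Section~\ref{S6} describes the relation with earlier work.

\section{The string equation of a Kac--Wakimoto hierarchy}

\subsection{The regular primitive hierarchies}

Let $G$ be a simply connected simple group of type $A$, $D$ or $E$, with Lie algebra $\g$, center $Z$, rank $r$ and Coxeter number $h$. Let $\chi=(\chi_1,\dots,\chi_r)$ be basic invariants of $\g$, of degrees $d_1\le\dots\le d_r=h$. A Kac--Wakimoto hierarchy belongs to a conjugacy class $w$ of the Weyl group. We assume that $w$ is regular in the sense of Springer and \emph{primitive}, i.e., $\det(1-w)=|Z|$. Such a class is determined by its order $m$, and the possible orders are
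\begin{gather}\label{orders}
\begin{array}{c|c|c|c|c}
A_{n-1}&D_n&E_6&E_7&E_8\\ \hline
n&2n-2,\ \text{and $n$ if $n$ is even}&12,9,6&18,14,6&30,24,20,15,12,10,6
\end{array}
\end{gather}
The case $m=h$ is the principal hierarchy. In type $D$ one obtains the $(n-1,1)$-reduced and the $(n/2,n/2)$-reduced DKP hierarchy.

We recall the corresponding gradation of $\hg=\g((z^{-1}))$, see \cite[Section~9]{Sp} and~\cite{DF}. There is an integral coweight $\rho$, with $|\alpha(\rho)|<m$ for all roots $\alpha$, which has the following property. If $\hg_j$ denotes the $j$-eigenspace of $mz\partial_z+\ad\rho$, then $\hg_1$ contains a regular semisimple element, and evaluation at $z=1$ identifies the components $\s_j$ of its centralizer $\s$ with the $e^{2\pi ij/m}$-eigenspaces of $w$. In particular $\s_j=0$ if $m$ divides $j$. The bound on $\rho$ gives
\begin{gather*}
\hg_{\ge0}\subset\g[z],\qquad \hg_{<0}=z^{-1}\g[[z^{-1}]]\oplus\mathfrak n,\qquad \mathfrak n=\g\cap\hg_{<0}.
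\end{gather*}
Put $N=\exp\hg_{<0}$ and $S=\exp\s_{<0}$.

After the substitution $z=u^m$ and conjugation by $u^\rho$, the centralizer of $\s$ consists of the loops $a(u)$ in a maximal torus with $a(e^{2\pi i/m}u)=w\,a(u)$. Now $w$ fixes no nonzero cocharacter, and it fixes $\det(1-w)=|Z|$ points of the torus. Hence the centralizer of $\s$ in $G((z^{-1}))$ is $Z\times S$. In the same way, its centralizer in $G((z))$ is the product of $Z$ and the exponential of the completion of~$\s_{>0}$.

A \emph{string datum} of type $(\g,m,k)$, where $k>0$ is prime to $m$, is a regular semisimple element $\psi\in\s_k$. We exclude $(m,k)=(h,1)$, which is the case of~\cite{KS,vdL} and has a point as its phase space.

\subsection{A Grassmannian description}

Let $\Gr=G((z^{-1}))/G[z]$. Denote by $\cL$ its line bundle of level one and by $\sigma$ the $N$-invariant section of $\cL$ which vanishes exactly off the big cell. An operator $D=\hbar\partial_z+A$, with $A\in\hg$, \emph{preserves} the point $g\in\Gr$ if
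\begin{gather}\label{KS}
g^{-1}Dg\in\hbar\partial_z+\g[z].
\end{gather}
Let $\cZ$ be the space of pairs $(g,D)$ which satisfy~\eqref{KS}, where $D$ is a Kac--Schwarz operator
\begin{gather}\label{D}
D=\hbar\left(\partial_z+\frac{\rho}{mz}\right)+c,\qquad c=\psi+\sum_{j<k}c_j,\qquad c_j\in\s_j .
\end{gather}
For $\Lambda\in\s_j$ one has
\begin{gather}\label{comm}
[\Lambda,D]=-\frac{\hbar j}{m}z^{-1}\Lambda .
\end{gather}
Thus $S$ acts on $\cZ$ and does not change the \emph{times}
\begin{gather*}
t=(c_j)_{-m<j<k}\in T=\bigoplus_{-m<j<k}\s_j .
\end{gather*}
If $\hbar\neq0$, a unique element of $S$ removes all other $c_j$, and~\eqref{KS} is then the string equation on the Grassmannian, as in \cite{KS} and \cite[Section~6]{vdL}. The phase space is
\begin{gather*}
\cM=\cZ/S\longrightarrow T\times\C,\qquad (g,D)\mapsto(t,\hbar).
\end{gather*}

We have $\hg=\s\oplus[\psi,\hg]$. By the usual induction on the degree~\cite{dGHM,DS}, every operator in $\hbar\partial_z+\psi+\hg_{<k}$ is brought into the form~\eqref{D} by an element of $N$, which is unique up to $S$. Therefore
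\begin{gather}\label{M}
\cM=\big\{(g,D)\ \big|\ D\in\hbar\partial_z+\psi+\hg_{<k},\ D\text{ preserves }g\big\}\big/N .
\end{gather}
In other words, $\cM$ classifies $G$-bundles on $\PP^1$ with a reduction to $\exp\mathfrak n$ at $\infty$ and an $\hbar$-connection on $\C$ with leading term $\psi$.

The gradation defines an action of $\C^*$ on $\cM$. We use rational weights, normalized such that $\hbar$ has weight $1$. Then the function $c_j$ has weight $(k-j)/(k+m)$, so that \emph{all times have weights strictly between $0$ and $1$}.

\subsection{The symplectic form and the flows}

For $v\in\s_j\subset T$ put $\Lambda_v=-\frac{m}{j+m}zv$. By~\eqref{comm}, the action of $\Lambda_v$ on pairs $(g,D)$ is tangent to $\cZ$. It commutes with $S$, and so it defines a vector field $\xi_v$ on $\cM$ which lifts $\hbar\partial_v$. These commuting vector fields are the flows of the hierarchy.

\begin{Proposition}\label{P1}
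The space $\cM$ is an algebraic space, smooth over $T\times\C$. It carries a relative symplectic form $\omega$ of weight $1$, which is preserved by all $\xi_v$, and in relative de Rham cohomology
\begin{gather}\label{class}
[\omega]=\hbar\,c_1(\cL).
\end{gather}
For $\hbar=0$, every $\Lambda\in\s$ acts by the Hamiltonian vector field of $\pm\Res(\Lambda,c)\,dz$.
\end{Proposition}

\begin{proof}
An element of $N$ that fixes a point $(g,D)\in\cZ$ lies in $S\cap gG[z]g^{-1}$. Its trace in any representation is a polynomial in $z$, which at $z=\infty$ equals the dimension. So the element is unipotent. It also lies in a torus, hence it is trivial. Thus $N$ acts freely in~\eqref{M}.

By means of the pairing $\Res(X,A)\,dz$, the operators $\hbar\partial_z+A$ form the hyperplane of level $\hbar$ in the dual of the central extension of $\hg$. In this hyperplane $\hbar\partial_z+\g[z]$ is the annihilator of $\g[z]$. Hence the pairs $(g,D)$ satisfying~\eqref{KS} form the cotangent bundle of $\Gr$ twisted by $\cL^\hbar$, and $D$ is the moment map. The canonical 2-form is invariant under $\hg$. We choose its sign such that its class is $\hbar c_1(\cL)$.

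The moment map of $N$ is $\mu=A\bmod\hg_{\le-m}$. The stabilizer of $\psi+t$ for the coadjoint action is $S'=S\exp\hg_{\le-k-m}$, which does not depend on $t$. By~\eqref{M}, the fiber of $\cM$ over $(t,\hbar)$ is the Hamiltonian reduction $\mu^{-1}(\psi+t)/S'$. This is in fact a finite dimensional reduction. Indeed, $\Gr$ is a union of $N$-stable open sets, on each of which $\exp\hg_{\le-l}$ acts freely for large $l$ with a smooth quotient of finite type, and $\psi+t$ vanishes on $\hg_{\le-l}$. As the action is free, $\mu$ is a submersion. This gives the smoothness and the form $\omega$. Formula~\eqref{class} holds on $\mu^{-1}(\psi+t)$, and it descends because $S'$ is pro-unipotent. The remaining statements hold because $\omega$ pulls back to the restriction of the canonical form to the fibers of $\cZ$ over $T\times\C$.
\end{proof}

\subsection{Lax equations and the tau function}

Let $\cU\subset\cM$ be the big cell $\sigma\ne0$. There we may take $g=1+O(z^{-1})$, and we write $g^{-1}Dg=\hbar\partial_z+A(z)$. Then~\eqref{M} gives
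\begin{gather*}
\cU=\C\times\big(\psi+\g[z]\cap\hg_{<k}\big)\big/\exp\mathfrak n .
\end{gather*}
The map $\ad\psi$ is injective on $\mathfrak n$, and a graded complement of $[\psi,\mathfrak n]$ fixes the gauge, as in~\cite{DS}. So $\cU$ is an affine space with coordinates of positive weight. By Proposition~\ref{P1}, $t$ and $\hbar$ can be taken among these coordinates. The integral manifolds of the $\xi_v$ are, up to gauge, the solutions of
\begin{gather}\label{Lax}
\hbar\,\partial_vA=\big[(g^{-1}\Lambda_vg)_+,\ \hbar\partial_z+A\big],\qquad v\in T,
\end{gather}
where $+$ denotes the polynomial part. We call this polynomial system \emph{the string equation of~$\psi$}. For the type $(A_{p-1},p,q)$ it is the equation $[P,Q]=\hbar$ of orders $p$ and $q$, together with its flows.

The homogeneous lift of $\Lambda_v$ to the central extension acts on $\cL$. The function $\Lambda_v\sigma/\sigma$ is the derivative along $\xi_v$ of the logarithm of the Kac--Wakimoto tau function, cf.~\cite{HM}. Its derivative along $\Lambda'\in\s_{<0}$ is the constant $\pm\Res(\Lambda_v,\partial_z\Lambda')\,dz$. By~\eqref{comm} one can therefore choose the sign in
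\begin{gather}\label{H}
H_v=\hbar\,\frac{\Lambda_v\sigma}{\sigma}\pm\Res(\Lambda_v,c)\,dz
\end{gather}
such that $H_v$ is $S$-invariant, and so a polynomial on $\cU$. The second term vanishes when the $c_j$ with $j<-m$ have been removed. The tau function of a solution of~\eqref{Lax} is thus given by
\begin{gather}\label{tau}
\hbar^2\,\partial_v\log\tau=H_v .
\end{gather}
We shall use two properties, both of which are clear from~\eqref{H}. First, $\xi_vH_{v'}=\xi_{v'}H_v$. Second, if $s$ is a local equation of the divisor of $\sigma$ on $\cM$, then
\begin{gather}\label{pole}
H_v-\hbar\,\frac{\xi_v(s)}{s}\quad\text{is regular.}
\end{gather}

\section{The classical limit}\label{S3}

Let $M$ be the fiber of $\cM$ over $t=\hbar=0$. We write $L$ for the restriction of $\cL$ to $M$, $\Theta$ for the divisor of $\sigma$ on $M$, and $U=M\setminus\Theta$. The set $U$ is an affine space with positive weights.

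\subsection{The spectral invariants}

We have $\chi_i(\psi)=a_i^0z^{kd_i/m}$, where $a_i^0=0$ unless $m$ divides $d_i$. By~\cite{Sp}, every such $a^0$ with nonzero discriminant occurs. The coefficient of $z^l$ in $\chi_i(c)$ has weight $(kd_i-ml)/(k+m)$. Since $\psi$ is regular semisimple, $d\chi_\psi\colon\s\to\C((z^{-1}))^r$ is a graded isomorphism. So the coefficients of positive weight are related to the $c_j$ by an invertible triangular substitution. None of them has weight $1$, because $\s_{-m}=0$. Those of weight less than $1$ all have $l\ge0$, and they are equivalent to the times.

For $\hbar=0$ the $\chi_i(c)$ are polynomials in $z$, by~\eqref{KS}. We obtain a map
\begin{gather*}
\pi\colon\ \cM_{\hbar=0}\to\cA=T\times B .
\end{gather*}
Here $\cA$ is the space of polynomials $a(z)=\chi(\psi)+\text{lower terms}$, and $B$ is the space of those terms whose coefficients have weight greater than $1$. Put $\delta=\dim B$. The constant term of $\chi_r$ belongs to $B$, so $\delta>0$. The components of the $c_j$ with $j<-m$ generate $\C[B]$, and they Poisson commute by Proposition~\ref{P1}.

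Consider a point with $\hbar=0$ for which $g^{-1}cg\in\g[z]$ is a regular element of $\g$ for all $z\in\C$. By Kostant's theorem its centralizer in $\g[z]$ has the differentials of the $\chi_i$ as a basis. The tangent space of the $\s$-orbit of this point is therefore
\begin{gather}\label{orbit}
\s\Big/\Big(\s_{<0}+\sum_i\C[z]\,d\chi_i(c)\Big)\cong B^*,
\end{gather}
where $\Lambda$ is paired with $b\in B$ by $\Res(\Lambda,\partial_bc)\,dz$. Indeed, the annihilator of the denominator consists of the variations of $c$ in $\s_{<-m}$ which keep $\chi(c)$ polynomial. Thus the Hamiltonian vector fields span a space of dimension $\delta$, and $\pi$ is a submersion at such a point.

\begin{Proposition}\label{P2}
The map $\pi$ is proper. Its restriction $\pi\colon M\to B$ is a flat projective Lagrangian fibration with integral fibers, and $L$ is ample. There is a $\C^*$-invariant Lagrangian section. The fiber $M_0=\pi^{-1}(0)$ contains an integral $1$-cycle on which $L$ has degree $1$.
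\end{Proposition}

\begin{proof}
Consider the stack of $G$-Higgs bundles on $\PP^1$ with a pole of large fixed order at $\infty$ and with invariants in $\cA$. The monodromy $w$ of the eigenvalues at $\infty$ has no fixed vector, so these Higgs bundles have no parabolic reduction. Hence the stack is proper over $\cA$, see \cite[Theorem~II.4]{F} and \cite[Section~6.1]{Ngo}. It stays proper if we add a parabolic structure of type $\hg_{\le0}$ at $\infty$ and impose the closed condition that the Higgs field lies in $\hg_{\le k}$. The leading term is then a map to $[\hg_k/G_0]$, where $G_0$ is the Levi subgroup with Lie algebra $\hg_0$, and $\cM_{\hbar=0}$ is the fiber of this map over $\psi$. The orbit $G_0\psi$ is closed, since $\psi$ is semisimple, and the stabilizer is finite, since $\s_0=0$. So this fiber is finite over a proper stack, and $\pi$ is proper.

Next consider the affine Springer fiber
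\begin{gather*}
Y=\big\{g\in G[z,z^{-1}]/G[z]\ \big|\ g^{-1}\psi g\in\g[z]\big\}.
\end{gather*}
We claim that the natural map $Y\to M_0$ is surjective. At a point of $M_0$ we have $c=\psi$. Over $\C^*$, the elements that conjugate $g^{-1}\psi g$ into $\psi$ form a torsor under a torus which is split by the covering $z=u^m$. By Tsen's theorem this torsor is generically trivial, so it is given by a divisor with values in the cocharacters. This divisor is a norm from the covering, where every divisor is principal. Hence the torsor is trivial, and $g\in Z\cdot S\cdot G[z,z^{-1}]$. This proves the claim.

The element $\psi$ is elliptic and topologically nilpotent over $\C((z))$. We use the following results of~\cite{B,KL}. The variety $Y$ is projective. The points at which $g^{-1}\psi g$ is regular at $z=0$ form a single orbit of the centralizer of $\psi$ in $G((z))$, and the complement of this orbit has smaller dimension. Finally, any two points of the Springer fiber in the affine flag variety are joined by a chain of lines inside it, each of which belongs to a simple affine root.

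The last fact shows that $Y$ is connected. Every component of $M$ meets $M_0$, because of the $\C^*$-action, so $M$ is connected. The bundle $L$ is ample on $Y$. Hence $Y\to M_0$ is finite and $L$ is ample on $M_0$. It is then relatively ample near $0\in B$, and by the $\C^*$-action everywhere.

The regular points of $M_0$ form a single orbit of $\exp\s_{>0}$, since $w$ is primitive. By~\eqref{orbit} this orbit is an affine space of dimension $\delta$ along which $\pi$ is a submersion. So $\dim M=2\delta$. All components of $M_0$ have dimension at least $\delta$, hence $M_0$ is irreducible. It is a generically reduced complete intersection, so it is integral. By openness and the $\C^*$-action, $\pi$ is flat and all its fibers are integral.

The regular orbit contains a fixed point of $\C^*$. At this point the weights are greater than $1$ in the directions of $B$, and therefore negative along the fiber. The attracting set of the point is thus a section of $\pi$. It is Lagrangian, because $B$ has no 2-form of weight $1$. Finally, as $Y$ is not a point, one of the above lines belongs to the root $\alpha_0$. On this line $L$ has degree~$1$.
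\end{proof}

\subsection{The threefold}

Let $F(x;a)=f_\g(x)+\sum_ia_i\phi_i(x)$, where $x\in\C^3$, be the miniversal deformation of the surface singularity of type $\g$. By~\cite{Lo} we can choose the $\chi_i$ such that, for $a=\chi(\lambda)$ with $\lambda$ in the Cartan subalgebra, the period of $dx/dF$ over the vanishing cycle of a root $\alpha$ is $\alpha(\lambda)$. For $a\in\cA$ put
\begin{gather*}
X_a=\big\{(x,z)\in\C^4\ \big|\ F(x;a(z))=0\big\},\qquad \Omega=\frac{dx\wedge dz}{dF}.
\end{gather*}
\emph{The singularity of $\psi$} is
\begin{gather}\label{f}
f(x,z)=f_\g(x)+\sum_ia_i^0z^{kd_i/m}\phi_i(x).
\end{gather}
It is isolated, since the surfaces over $z\ne0$ are smooth, and it is quasi-homogeneous. If $f$ has degree $1$, then
\begin{gather*}
\deg z=\frac{m}{kh}<1,\qquad \varepsilon:=\deg\Omega=\frac{k+m}{kh}.
\end{gather*}
A coefficient of weight $\Delta$ multiplies a monomial $z^l\phi_i$ of degree $1-\varepsilon\Delta$.

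The ring $\C[x,z]/(\partial_xf)$ is free over $\C[z]$ with basis $\phi_i$, and $\deg\partial_zf>1-\varepsilon$. Hence the monomials of $B$ form a basis of the part of the Jacobian ring $\Jac(f)$ of degree less than $1-\varepsilon$. The monomials of $\cA$ span the part of degree less than $1$.

We shall use the graded form of versality. Suppose that the monomials of a graded unfolding of $f$ span $\Jac(f)$ in degrees less than $\eta\le1$. Then every graded unfolding whose parameters have degrees greater than $1-\eta$ is induced from it, by a homogeneous polynomial substitution in the variables and the parameters. To see this, argue by induction on the order in the parameters, and write each error term as a combination of the given monomials and an element of the Jacobian ideal. The process stops for reasons of degree. The Jacobian determinant of the change of variables has degree $0$, so it is constant.

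By~\cite{Sa}, a homogeneous change of variables splits $f$ into a polynomial $f_0$ in variables of degree less than $\frac12$ and a nondegenerate quadratic form in the other variables. We say that two string data $\psi$ and $\psi'$ \emph{have the same singularity} if one can take $f_0=f_0'$. In that case $\varepsilon=\varepsilon'$. Comparing both families with one unfolding of $f_0$, we obtain

\begin{Lemma}\label{L1}
If $\psi$ and $\psi'$ have the same singularity, then there is a graded isomorphism $B\cong B'$, and over it an isomorphism of the families $X_b$ and $X'_b$ which identifies $\Omega$ with a constant multiple of $\Omega'$.
\end{Lemma}

\subsection{The periods}

Let $\cA^\circ\subset\cA$ be the open set over which both $\pi$ and $X_a$ are smooth. The set $B^\circ=B\cap\cA^\circ$ is not empty. Since $F$ is a deformation of $f$ by terms of lower degree, the groups $H_3(X_a,\Z)$ form a local system on $\cA^\circ$, whose fiber is the Milnor lattice of $f$. For $a\in\cA^\circ$ the Hamiltonian flows make $\pi^{-1}(a)$ a torsor under $B^*/\Gamma_a$, where $\Gamma_a$ is a lattice. The next calculation follows~\cite{DDP}.

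\begin{Proposition}\label{P3}
Up to a constant factor,
\begin{gather}\label{lattice}
\Gamma_a=\Big\{\,b\mapsto\partial_b\int_\gamma\Omega\ \Big|\ \gamma\in H_3(X_a,\Z)\Big\}.
\end{gather}
The alternating form on $\Gamma_a$ defined by $c_1(\cL)$ pulls back to a multiple of the intersection form on $H_3(X_a,\Z)$.
\end{Proposition}

\begin{proof}
For $\g=\mathfrak{sl}_2$ formula~\eqref{lattice} is classical. In that case the fiber is the Jacobian of a hyperelliptic curve~\cite{Mu}, and $X_a$ is the double suspension of this curve. So let $r\ge2$.

By continuity we may assume that $a$ is generic. Since $\cA$ contains all constant terms, the curve $a(z)$ is then transversal to the discriminant, and every Higgs field with invariants $a$ is regular for all $z\in\C$. Fix a point of $\pi^{-1}(a)$. Let $\mathcal J$ be the sheaf on $\PP^1$ of its holomorphic automorphisms, and let $\mathfrak j$ be the Lie algebra of $\mathcal J$. The completed stalk of $\mathfrak j$ at $\infty$ is $\s_{<0}$, so that~\eqref{orbit} reads $H^1(\PP^1,\mathfrak j)\cong B^*$. This isomorphism is Serre duality against the forms $\partial_b\lambda\,dz$, where $\lambda(z)$ is the multivalued solution of $\chi(\lambda)=a(z)$.

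At a branch point of $\lambda$, the fiber of $\mathcal J$ is the product of an additive group and the kernel of a root $\alpha$. It is connected, because $\alpha$ is a primitive weight for $r\ge2$. Hence we have an exact sequence
\begin{gather*}
0\to2\pi i\,\cQ\to\mathfrak j\xrightarrow{\ \exp\ }\mathcal J\to0 .
\end{gather*}
Here $\cQ$ is the local system of root lattices, extended by $\alpha^\perp$ at the branch points and by $0$ at $\infty$. The time one flow of a class in $H^1(\mathfrak j)$ twists our point by the image of this class in $H^1(\mathcal J)$. So $\Gamma_a$ is the image of $2\pi i\,H^1_c(\C,\cQ)$. On such classes Serre duality is, up to a constant, the cup product with $[\partial_b\lambda\,dz]\in H^1(\C,\cQ\otimes\C)$.

Now let $p\colon X_a\to\C$ be the projection to $z$. Its fibers have at most one node. Thus $R^2p_!\Z=\cQ$ and $R^0p_!\Z=R^1p_!\Z=0$. The stalk of $R^3p_!\Z$ at a nodal fiber is the cokernel of the map $(\,\cdot\,,\alpha)$ from the root lattice to $\Z$, which is $0$. The Leray sequence gives
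\begin{gather*}
H_3(X_a,\Z)=H^3_c(X_a,\Z)=H^1_c(\C,\cQ).
\end{gather*}
By the choice of $\chi$, integration along the fibers of $p$ sends $\partial_b[\Omega]$ to $\pm[\partial_b\lambda\,dz]$. This proves~\eqref{lattice}.

The pullback $\beta$ of $c_1(\cL)$ is invariant under the monodromy over $\cA^\circ$. By versality, the unfolding of $f$ by affine linear functions is induced from $\cA$. So the monodromy group contains the Picard--Lefschetz transformations of a distinguished basis $\gamma_i$. Invariance under the $i$-th one means that $\beta(\gamma_i,\cdot\,)$ is a multiple of $\langle\gamma_i,\cdot\,\rangle$. The factors agree for $i$ and $j$ if $\langle\gamma_i,\gamma_j\rangle\neq0$. Since the Dynkin diagram of a singularity is connected, they are all equal.
\end{proof}

\subsection{A consequence for the classical limit}

\begin{Proposition}\label{P4}
If $\psi$ and $\psi'$ have the same singularity, then there is a $\C^*$-equivariant symplectic isomorphism $M\cong M'$ which maps the divisor $\Theta$ to $\Theta'$.
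\end{Proposition}

\begin{proof}
The Lagrangian section identifies $\pi^{-1}(B^\circ)$ with $T^*B^\circ/\Gamma$, equivariantly and symplectically. The same holds for $M'$. By Lemma~\ref{L1} and~\eqref{lattice}, the lattices $\Gamma$ and $\Gamma'$ differ by a constant factor. So over a dense open subset of $B$ we get an equivariant isomorphism $\Phi$ of the two families of abelian varieties, and $\Phi$ is algebraic by \cite[4.4.3]{De}. It multiplies the symplectic form by a constant. Composing with an element of $\C^*$, and changing the identification $B\cong B'$ accordingly, we may assume that $\Phi^*\omega'=\omega$.

The varieties $M$ and $M'$ are smooth and proper over $B$, and have trivial canonical bundles. Hence $\Phi$ is an isomorphism in codimension one. Let $L''$ be the line bundle on $M$ that corresponds to $L'$. By Proposition~\ref{P3} there is a positive rational number $\nu$ such that $L''$ is numerically equivalent to $\nu L$ on the general fiber. In a flat projective family with integral fibers, numerical triviality is an open and closed condition \cite[Theorem~9.6.16]{Kl}. So the equivalence holds on all fibers, and $L''$ is ample. Thus $M$ and $M'$ are the projective spectrum of the same graded ring, and $\Phi$ is an isomorphism. The cycles of degree $1$ in Proposition~\ref{P2} show that both $\nu$ and $1/\nu$ are integers. Hence $\nu=1$.

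The set $U$ is the unique open attracting set of $\C^*$ in $M$, so $\Phi(U)=U'$. The divisor $\Theta-\Phi^*\Theta'$ is therefore supported on $M\setminus U$. It is numerically trivial on $M_0$, so its class vanishes in $H^2(M,\mathbb Q)=H^2(M_0,\mathbb Q)$. Since $H^1(U,\mathbb Q)=0$, the classes of the components of $M\setminus U$ are linearly independent. Hence $\Theta=\Phi^*\Theta'$.
\end{proof}

\section{The string equation as a deformation}\label{S4}

\subsection{Some cohomology groups}

Write $X_u$ for the Hamiltonian vector field of $u\in\C[B]=H^0(M,\cO)$. Contraction with $c_1(L)\in H^1(M,\Omega^1)$ gives a $\C[B]$-linear map
\begin{gather*}
\varphi\colon\ \Omega^1(B)\to H^1(M,\cO),\qquad \varphi(du)=\iota_{X_u}c_1(L),
\end{gather*}
which lowers weights by $1$. The following lemma is a version of a theorem of Matsushita~\cite{Ma}.

\begin{Lemma}\label{L2}
The map $\varphi$ is an isomorphism, and all $X_u$ act trivially on $H^1(M,\cO)$.
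\end{Lemma}

\begin{proof}
The canonical bundle of $M$ is trivial, so $R^1\pi_*\cO$ is torsion free by Koll\'ar's theorem~\cite{Ko}. It has rank $\delta$. Let $u_1,\dots,u_\delta$ be coordinates on $B$. The trace map $R^\delta\pi_*\Omega^{2\delta}_M\to\Omega_B^\delta$ sends
\begin{gather*}
\varphi(du_1)\cup\dots\cup\varphi(du_\delta)\cdot\omega^\delta
\end{gather*}
to a nonzero constant multiple of $du_1\wedge\dots\wedge du_\delta$. It suffices to check this over $B^\circ$, where the factor is a universal constant times the degree of $L$ on the fibers. Taking cup products with all but one of the $\varphi(du_i)$, followed by the trace, we thus obtain a left inverse of $\varphi$. Its kernel is torsion free of rank $0$, so it vanishes. Finally, $X_u$ acts by translations on the smooth fibers, hence trivially on their cohomology, and the last statement follows from torsion freeness.
\end{proof}

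Let $\mathbf H=\mathbb H^2(M,\Omega^{\ge1})$ be the hypercohomology of the truncated de Rham complex. We have $H^1_{\rm dR}(M)=0$, because $M$ contains a dense affine space. So there is an exact sequence
\begin{gather*}
0\to H^1(M,\cO)\xrightarrow{\ d\ }\mathbf H\to H^2_{\rm dR}(M).
\end{gather*}
The group on the right has weight $0$. By Lemma~\ref{L2}, the group on the left has only positive weights. Moreover, a 1-form on $B$ of weight less than $2$ is the differential of a linear function. For the components $\mathbf H_e$ of weight $e$ we conclude that
\begin{gather}\label{weights}
\mathbf H_e=0\quad(e<0),\qquad \mathbf H_0\subset H^2_{\rm dR}(M),\qquad d\varphi d\colon\ \C[B]_{1+e}\xrightarrow{\ \sim\ }\mathbf H_e\quad(0<e<1).
\end{gather}

The space $\mathbf H$ controls the deformations of $(M,\omega)$ in the following sense~\cite{KV,Na}. Let $R$ be a local Artin algebra and let $I$ be an ideal which is killed by the maximal ideal. Two extensions to $R$ of a given symplectic deformation over $R/I$ differ by a class in $\mathbf H\otimes I$. This class vanishes if and only if the extensions are isomorphic. Its image in $H^2_{\rm dR}(M)\otimes I$ is the difference of the classes of the two symplectic forms. For $\C^*$-equivariant deformations the same holds with the invariant part of $\mathbf H\otimes I$.

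\subsection{A consequence of the flows}

Let $\kappa_\hbar$ and $\kappa_v$, for $v\in T$, be the classes in $\mathbf H$ of the first order deformations of $M$ given by $\cM$. The class $\kappa_\hbar$ has weight $0$, so~\eqref{class} and~\eqref{weights} give $\kappa_\hbar=c_1(L)$.

To find $\kappa_v$, let $\epsilon^2=0$. The automorphism $1+\epsilon\xi_v$ is symplectic. It covers the shift $t\mapsto t+\epsilon\hbar v$, and on $M$ it induces $1\pm\epsilon X_{H_v}$. Restrict it to $t=0$, $\hbar^2=0$, and compare the classes of the two deformations that it identifies. This gives $\kappa_v=\pm\mathrm{Lie}_{X_{H_v}}\kappa_\hbar$, and by Cartan's formula
\begin{gather}\label{kappa}
\kappa_v=\pm\,d\varphi(dH_v).
\end{gather}

By~\eqref{H}, the restrictions of the $H_v$ to $M$ are the components of the $c_j$ of weight between $1$ and $2$. They span $\C[B]$ in these weights. Hence, by~\eqref{weights}, the map
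\begin{gather*}
T\to\bigoplus_{0<e<1}\mathbf H_e,\qquad v\mapsto\kappa_v,
\end{gather*}
is surjective. Choose a graded subspace $T_*\subset T$ on which it is bijective. We call $T_*$ the space of \emph{essential times}, and write $\cM_*$ and $\cU_*$ for the restrictions of $\cM$ and $\cU$ to $T_*\times\C$. A hat will denote the formal completion along~$M$.

\begin{Lemma}\label{L3}
Every global function on $\widehat\cM$ is a power series in $t$ and $\hbar$. Every symplectic vector field along the fibers of $\widehat\cM$ is zero.
\end{Lemma}

\begin{proof}
Let $\mathfrak m=(t,\hbar)$. Suppose that a global function is congruent to $\sum_jr_ju_j$ modulo $\mathfrak m^{l+1}$, where the $r_j$ are the monomials of degree $l$ in $t$ and $\hbar$, and $u_j\in\C[B]$. The obstruction to extending $u$ along a first order deformation with class $\kappa$ is $\pm\iota_{X_u}\kappa\in H^1(M,\cO)$. It is $\pm\varphi(du)$ for $\kappa_\hbar$. For $\kappa_v$ it is zero, by~\eqref{kappa} and the last part of Lemma~\ref{L2}. Since our function extends modulo $\mathfrak m^{l+2}$, we get
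\begin{gather*}
\hbar\sum_jr_j\,\varphi(du_j)=0 .
\end{gather*}
So all $u_j$ are constant. Subtracting $\sum_j r_ju_j$ and using induction on $l$, we obtain the first statement. As $H^1_{\rm dR}(M)=0$, a symplectic vector field along the fibers has a global Hamiltonian, and the second statement follows.
\end{proof}

\subsection{Rigidity}

Let $v_i$ be a homogeneous basis of $T_*$, and write $\xi_i$ and $H_i$ for $\xi_{v_i}$ and $H_{v_i}$.

\begin{Proposition}\label{P5}
Let $\psi$ and $\psi'$ be string data, and let an equivariant isomorphism of $(M',\omega',\Theta')$ with $(M,\omega,\Theta)$ be given. Then there is a homogeneous polynomial map $\theta=\sum_i\theta_iv_i\colon T'\to T_*$ such that the isomorphism extends to an equivariant symplectic isomorphism $\widehat\cM'\cong\theta^*\widehat\cM_*$, which fixes $\hbar$. The resulting map $\widehat\cM'\to\widehat\cM_*$ sends $\xi'_v$ to $\sum_i(\partial_v\theta_i)\xi_i$, and
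\begin{gather}\label{HH}
H'_v=\sum_i(\partial_v\theta_i)H_i+\partial_vP,\qquad v\in T',
\end{gather}
for some polynomial $P(t',\hbar)$ of weight $2$. The restriction of $\theta$ to $T'_*$ is an isomorphism.
\end{Proposition}

\begin{proof}
Let $R=\C[T',\hbar]$. We construct $\theta$ and the isomorphism by induction on the weights $e>0$ that occur in $R$. Suppose that both have been found modulo $R_{\ge e}$. Modulo $R_{>e}$, the deformations $\cM'$ and $\theta^*\cM_*$ then differ by a class in $\mathbf H_{1-e}\otimes R_e$.

If $e<1$, we remove this class by choosing the components $\theta_i\in R_e$ of weight $e$. This is possible by the definition of $T_*$. If $e=1$, the class is determined by its image in de Rham cohomology, by~\eqref{weights}. This image is zero, since both symplectic forms have the class $\hbar c_1(L)$. If $e>1$, the class vanishes by~\eqref{weights}. This completes the induction. The linear part of $\theta$ identifies the classes $\kappa_v$ of the two families, so it is bijective on $T'_*$. A homogeneous polynomial map with positive weights and invertible linear part is invertible.

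The vector fields $\hbar\partial_v$ on $T'\times\C$ and $\sum_i(\partial_v\theta_i)\xi_i$ together define a symplectic lift of $\hbar\partial_v$ to $\theta^*\widehat\cM_*$. By Lemma~\ref{L3} this lift is equal to $\xi'_v$.

The divisors of $\sigma$ and $\sigma'$ are two invariant deformations of $\Theta$. If they agree modulo $R_{\ge e}$, then modulo $R_{>e}$ they differ by an element of $H^0(\Theta,\cO(\Theta))_{-e}\otimes R_e$. In the exact sequence
\begin{gather*}
H^0(M,\cO(\Theta))\to H^0(\Theta,\cO(\Theta))\to H^1(M,\cO)
\end{gather*}
the first term is contained in $\C[U]$, so neither of the outer terms has negative weights. Hence the two divisors coincide. By~\eqref{pole}, the function $H'_v-\sum_i(\partial_v\theta_i)H_i$ is then regular on all of $\widehat\cM'$. It is homogeneous, so by Lemma~\ref{L3} it is a polynomial $P_v(t',\hbar)$. The identities $\xi_iH_j=\xi_jH_i$ and $\xi'_vH'_{v'}=\xi'_{v'}H'_v$ give $\partial_vP_{v'}=\partial_{v'}P_v$. Thus $P_v=\partial_vP$.
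\end{proof}

\section{Duality}

\subsection{The duality theorem}

We restrict the isomorphism of Proposition~\ref{P5} to the open set $U$. All coordinates on $\cU_*$ and $\cU'$ have positive weights, so homogeneous elements of their completed coordinate rings are polynomials. Hence the formal isomorphism is a polynomial isomorphism $\cU'\cong\theta^*\cU_*$, and the identities of Proposition~\ref{P5} hold for all values of $t'$ and $\hbar$.

Taking $\psi'=\psi$, we see that the string equation is the pullback of its restriction to the essential times. So nothing is lost by this restriction. In general we combine Propositions~\ref{P4} and~\ref{P5}, and integrate~\eqref{HH} by means of~\eqref{tau}. This gives our main result.

\begin{Theorem}\label{T1}
Let $\psi$ and $\psi'$ be string data of types $(\g,m,k)$ and $(\g',m',k')$ with the same singularity~\eqref{f}. Then there is a homogeneous polynomial isomorphism $\Phi\colon\cU'_*\to\cU_*$, which covers an invertible polynomial change of times $(t',\hbar)\mapsto(\theta(t'),\hbar)$, with the following properties.
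\begin{enumerate}
\item[$(1)$] It preserves the symplectic forms, and for $t'=\hbar=0$ it identifies the rings $\C[B]$ and $\C[B']$ of spectral invariants.
\item[$(2)$] For every $\hbar\ne0$ it maps the solutions of the string equation of $\psi'$ bijectively onto the solutions of the string equation of $\psi$.
\item[$(3)$] There is a polynomial $P$, independent of the solution, such that the tau functions of corresponding solutions satisfy, up to a constant factor,
\begin{gather*}
\tau'(t')=e^{P(t',\hbar)/\hbar^2}\,\tau\big(\theta(t')\big).
\end{gather*}
\end{enumerate}
\end{Theorem}

We call two string equations \emph{dual} if a map $\Phi$ with these properties exists.

\subsection{The list of dualities}

Up to squares of further variables, the polynomials $f_\g$ are
\begin{gather*}
A_{p-1}\colon\ x^p,\qquad D_n\colon\ x^{n-1}+xy^2,\qquad E_6\colon\ x^3+y^4,\qquad E_7\colon\ x^3+xy^3,\qquad E_8\colon\ x^3+y^5 .
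\end{gather*}
Formula~\eqref{f} now produces the following table, in which the variables of $f_0$ have been renamed. In the first row $p,q\ge3$ are coprime, and in the second row $n\ge2$. The last column is the order $2\delta$ of the equation.
\begin{gather*}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|c}
f_0&(\g,m,k)&2\delta\\ \hline
x^p+y^q&(A_{p-1},p,q),\ (A_{q-1},q,p)&(p-1)(q-1)\\
x^{2n-1}&(A_1,2,2n-1),\ (A_{2n-2},2n-1,2),\ (D_{2n},2n,1)&2n-2\\ \hline
x^3&\text{also }(E_6,9,1),\ (E_7,14,1),\ (E_8,24,1)&2\\
x^5&\text{also }(E_8,20,1)&4\\
x^3+y^4&\text{also }(E_6,6,1)&6\\
x^3+y^5&\text{also }(E_8,15,1)&8\\ \hline
x^4+xy^2+s^3&(D_5,8,3),\ (E_6,9,2)&10\\
x^5+xy^2+s^3&(D_6,10,3),\ (E_8,12,1)&12\\
x^3+y^3+s^5&(D_4,6,5),\ (E_8,10,1)&16\\
x^3+y^4+s^5&(E_6,12,5),\ (E_8,15,2)&24\\
x^3+xy^3+s^5&(E_7,18,5),\ (E_8,20,3)&28\\
C(x,y)+\ell(x,y)s^3&(D_4,4,3),\ (E_7,6,1)&14
\end{array}
\end{gather*}
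For example, $(E_8,10,1)$ gives $x^3+y^5+axz^2+bz^3$, which is $y^5$ plus a nondegenerate binary cubic. The type $(D_{2n},2n,1)$ gives $x^{2n-1}+xy^2+z(ay+bx^{n-1})$, from which a quadratic form in two variables splits off. In the last row $C$ is a cubic and $\ell$ a linear form, and the singularity has one modulus, namely the cross ratio of the zeros of $C\ell$. In all other rows $f_0$ does not depend on the choice of~$\psi$.

\begin{Theorem}\label{T2}
All string equations that occur in the table with the same $f_0$ are dual. Conversely, if two string equations with $\g\not\cong\g'$ are dual, then their types occur in the table under the same entry of the first column.
\end{Theorem}

\begin{proof}
The first statement is Theorem~\ref{T1}. For the converse, property~(1) shows that $B$ and $B'$ have the same weights. Attach to an element of $\Jac(f)$ of degree $1-\varepsilon\Delta$ the number $\Delta$. The residue pairing interchanges $\Delta$ and $2-\Delta$, the value $\Delta=1$ does not occur, and the largest value is $1/\varepsilon$. So the weights of $B$ determine the Poincar\'e series of $\Jac(f)$, and hence the degrees of the variables of $f_0$.

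In type $A$ the polynomial $f_0$ has at most two variables. In types $D$ and $E$ this happens exactly when $\deg z=m/(kh)\ge\frac12$. By~\eqref{orders} this means that $k=1$ and $h/2\le m<h$. These are the cases in the first six rows.

In the remaining cases $f_0$ has three variables. Their degrees are $m/(kh)$ and the pair
\begin{gather*}
D_n\colon\ \Big(\frac1{n-1},\frac{n-2}{2n-2}\Big),\qquad E_6\colon\ \Big(\frac13,\frac14\Big),\qquad E_7\colon\ \Big(\frac13,\frac29\Big),\qquad E_8\colon\ \Big(\frac13,\frac15\Big).
\end{gather*}
If a triple contains the pairs of two different Lie algebras, then these pairs have a common entry, and they determine the triple. This happens for $D_5$ and $E_6$, for $D_6$ and $E_8$, and for any two of $D_4$, $E_6$, $E_7$ and $E_8$. The combinations of $E_6$ with $D_4$ and with $E_7$ would require $m=4$ and $m=8$ for $E_6$, which are not in~\eqref{orders}. The other six combinations give the last six rows.
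\end{proof}

The type $(A_1,2,3)$ is the first Painlev\'e equation. So the lowest string equations of the subregular hierarchies of $D_4$, $E_6$, $E_7$ and $E_8$ are all solved by the tau functions of Painlev\'e~I. The types $(D_4,6,5)$, $(D_5,8,3)$ and $(D_6,10,3)$ are higher string equations of the $(n,1)$-reduced DKP hierarchies of~\cite{vdL}, for $n=3,4,5$. The first of these belongs to the three-state Potts model.

\section{A comparison with earlier results}\label{S6}

If both Lie algebras are of type $A$, then Theorem~\ref{T1} is the known $p$--$q$ duality, see Fukuma, Kawai and Nakayama~\cite{FKN} and Luu and Schwarz~\cite{LS}. Their approach is explicit, and it uses the scalar operators $P$ and $Q$. To our knowledge the general theorem, and the equivalences of equations and tau functions that involve type $E$, are new.

The singularities~\eqref{f} and their relation with irregular Hitchin systems are due to Cecotti, Neitzke and Vafa~\cite{CNV} and to Wang and Xie~\cite{WX}. In that literature it is a physical principle that an Argyres--Douglas theory depends only on its threefold, and coincidences like those in our table are read as identities between such theories. This principle suggested the statement of Theorem~\ref{T1}. The comparison of Hitchin fibers with intermediate Jacobians in Proposition~\ref{P3} is the one of Diaconescu, Donagi and Pantev~\cite{DDP}, adapted to the affine line. It concerns only the smooth fibers of the autonomous system.

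The space $\cM$ is a variant of the moduli spaces of Bezrukavnikov, Boixeda Alvarez, McBreen and Yun~\cite{BBMY}, who impose an Iwahori structure at $z=0$. The description of the central fiber by an affine Springer fiber is theirs, and Propositions~\ref{P1} and~\ref{P2} are modelled on their results.

For equations of second order, Saito, Takebe and Terajima~\cite{STT} obtained the Painlev\'e flows from the Kodaira--Spencer classes of the spaces of initial conditions. Section~\ref{S4} combines this idea with the deformation theory of symplectic varieties of Kaledin and Verbitsky~\cite{KV} and Namikawa~\cite{Na}. For conical symplectic resolutions the group $H^1(M,\cO)$ vanishes. In our situation it does not, and its part of weight less than $1$ is the space of essential times.

\end{document}
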